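# A short proof of existence and uniqueness of equilibrium in first-price auctions with discrete values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen, Wang and Zuo showed that a first-price auction with independent, finitely supported values has a Bayesian Nash equilibrium that is unique above the smallest winning bid. Their proof analyses a backward-shooting algorithm. We give a short, self-contained proof. For uniqueness, we compare two equilibria by revealed preference at each quantile $q$ and integrate against $dq/q$. The product rule collapses the sum over bidders to one boundary term, whose sign forces all the inequalities to be equalities. No first-order condition, differential equation or description of the bid supports is needed.

## 1. Introduction

### The model and the theorem

There are $n\ge2$ risk-neutral bidders with independent private values. The value of bidder $i$ has distribution function $G_i$, with finite support in $[0,\infty)$. A *type* is a pair $(i,v)$ with $v$ in this support. Type $(i,v)$ chooses a probability distribution of bids on $[0,v]$, so nobody overbids.

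The highest bidder wins and pays his bid. A tie goes to the tied bidder with the highest value, and any remaining tie is broken uniformly at random. In an *equilibrium*, every type maximizes its expected payoff. This is the model of [10]. Section 5 covers the variant in which the winner of a tie pays a Vickrey price.

Given a strategy profile, let $F_i$ be the distribution function of bidder $i$'s bid, and put
$$W_i=\prod_{j\ne i}F_j,\qquad m=\inf\Big\{b:\prod_jF_j(b)>0\Big\}.$$
Thus $m$ is the *smallest winning bid*. Let $k$ be a bidder whose lowest possible value is largest, call that value $v_*$, and put
$$g(b)=(v_*-b)\prod_{j\ne k}G_j(b).$$

**Theorem.** *An equilibrium exists. In every equilibrium, $m$ is the largest maximizer of $g$ on $[0,v_*]$, and types with value at most $m$ bid at most $m$ and earn zero. Every type with value greater than $m$ has the same bid distribution in all equilibria. In particular, all equilibria have the same functions $F_i$ on $[m,\infty)$.*

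This is the main theorem of [10] (Theorems 8 and 9 of the arXiv version), together with the Maskin–Riley formula for $m$. As in [10], the bids of the low types have to be left undetermined. For example, if three bidders all have value $1$ and two of them bid $1$, the third may bid anything in $[0,1]$.

### Previous work

Existence theorems for asymmetric first-price auctions are due to Lebrun [4] and to Maskin and Riley [6], from whom the tie-breaking rule is taken. Maskin and Riley [7] and Lebrun [5] proved uniqueness through the differential equations for the inverse bid functions. Their regularity assumptions exclude finitely supported values.

The only proof of uniqueness that I know for arbitrary finite supports and arbitrary $n$ is that of Shen, Wang and Zuo [10]. It starts from four lemmas of [7] and then has these steps:

1. Derive the bid densities on intervals where the set of active bidders is fixed.
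2. Show that each type bids on an interval.
3. Show that a certain virtual value is monotone.
4. Determine when bidders enter and leave the active set.
5. Show that the resulting backward construction depends monotonically and continuously on a guessed top bid.

### What is new

The new contribution is the uniqueness argument in Section 4, which needs none of these five steps. The idea is as follows. Apart from ties, the logarithm of a bidder's payoff is
$$\log(v-b)+\sum_{j\ne i}\log F_j(b).$$
If each bidder's quantile $q$ is weighted by $dq/q$, the interaction between bidders $i$ and $j$ adds up to
$$\int\log F_j\,d\log F_i+\int\log F_i\,d\log F_j,$$
which is a boundary term. In these coordinates the auction behaves like a zero-sum game, and two equilibria can be compared directly.

Adding the optimality inequalities of two equilibria is a classical device; see Rosen [9] and Lasry and Lions [3]. In its usual coordinates, the first-price auction fails the monotonicity condition that this device requires (see the discussion in [1]). To my knowledge, the logarithmic weighting has not been used for this problem before.

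The other two parts of the proof are standard, and I prove them in full. Section 2 obtains existence by a limiting argument based on ideas of Dasgupta and Maskin [2] and Reny [8]. Section 3 proves the elementary facts that [10] takes from [7]. The outside results used are Nash's theorem for finite games, basic facts about weak convergence, and the product rule for Stieltjes integrals. The existence proof is not constructive, and I do not discuss the algorithm of [10].

## 2. Existence

Against any profile, a bid $b\in[0,v]$ earns type $(i,v)$ a payoff satisfying
$$(v-b)\Pr(\text{all rival bids}<b)\ \le\ \text{payoff}\ \le\ (v-b)W_i(b).\tag{1}$$

Treat each type $t=(i,v)$ as a player, and restrict it to the bids $0,v/N,2v/N,\dots,v$. By Nash's theorem, this finite game has a mixed equilibrium, with payoffs $u_t^N$. Pass to a subsequence along which the bid distribution of every type converges weakly. Let $u_t$ and $W_i$ refer to the limit profile, and put
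$$r_t=\sup_{0\le b\le v}(v-b)W_i(b).$$
By (1), no bid earns more than $r_t$ against the limit profile. So $u_t\le r_t$, and it suffices to prove equality.

Let $0\le b<c<v$. In the $N$th game, type $t$ can bid the first grid point at or above $c$. The event that all rivals bid less than $c$ is open, so the portmanteau theorem gives $\liminf u_t^N\ge(v-c)W_i(b)$. Letting $c\downarrow b$, and using $u_t^N\ge0$ for the case $b=v$, we get
$$\liminf u_t^N\ge r_t.$$

Let $p_t>0$ be the probability of type $t$. Then $\sum_tp_tu_t$ is the expectation of the winner's value minus the highest bid. For fixed values, this quantity is a bounded upper semicontinuous function of the bids. Indeed, a small perturbation of the bids can only shrink the set of highest bidders, and the winner has the largest value in that set. The portmanteau theorem therefore gives
$$\sum_tp_tu_t\ \ge\ \limsup\sum_tp_tu_t^N\ \ge\ \sum_tp_tr_t.$$
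Hence $u_t=r_t$ for every $t$, and the limit profile is an equilibrium. ∎

## 3. Elementary facts about one equilibrium

Fix an equilibrium, with payoffs $u_i(v)\ge0$. Since nobody overbids, $F_i\ge G_i$. Also,
$$u_i(v)\ge(v-b)W_i(b)\qquad\text{for all }b\ge0.\tag{2}$$
This is trivial for $b\ge v$, and for $b<v$ it follows by bidding slightly more than $b$.

Call $b$ *optimal* for $(i,v)$ if equality holds in (2). Almost every bid of a type earns exactly its equilibrium payoff, and so is optimal by (1) and (2).

Call a type *strong* if its value exceeds $m$. The other types bid at most $m$. They earn zero, because the winning bid is almost surely at least $m$.

Finally, let $\beta_i(q)=\min\{b:F_i(b)\ge q\}$ for $0<q\le1$. Thus $\beta_i(q)\le b$ if and only if $q\le F_i(b)$.

**Lemma 1.**

* **(a)** A strong type $(i,v)$ has positive payoff. The support of its bid distribution lies in $[m,v)$ and consists of optimal bids.
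* **(b)** Strong types of different bidders have no common atom. Hence $F_i(m)=G_i(m)$ for all but at most one $i$.
* **(c)** The bid of a strong type $(i,v)$ is distributed as $\beta_i(q)$, with $q$ uniform on $(G_i(v-),G_i(v)]$.
* **(d)** If $b>m$ lies in the support of $F_i$, it also lies in the support of $F_j$ for some $j\ne i$.
* **(e)** Each $F_i$, restricted to $[m,\infty)$, is continuous and positive.

*Proof.* (a) Taking $b\in(m,v)$ in (2) gives $u_i(v)>0$. So almost every bid of this type wins with positive probability, and the type therefore almost surely bids at least $m$. Its optimal bids form the set $\{b\in[0,v]:(v-b)W_i(b)\ge u_i(v)\}$. This set omits $v$, and it is closed because $W_i$ is upper semicontinuous. Having full probability, it contains the support.

(b) At a common atom $b$, both types attain the upper bound in (1), and that bound is positive. So each almost surely wins whenever it bids $b$ and no rival bids more. But with positive probability both bid $b$ and nobody bids more, a contradiction. The second claim follows because $F_i(m)-G_i(m)$ is the probability that bidder $i$ is strong and bids $m$.

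(c) Let $b$ and $b'$ be optimal for strong types $(i,v)$ and $(i,v')$, with $v<v'$. Adding
$$(v-b)W_i(b)\ge(v-b')W_i(b')\quad\text{and}\quad(v'-b')W_i(b')\ge(v'-b)W_i(b)$$
gives $W_i(b')\ge W_i(b)>0$. The first inequality then forces $b'\ge b$.

Types that are not strong bid at most $m$. So all lower types of bidder $i$ bid weakly below the support of $(i,v)$, and all higher types bid weakly above it. Thus $(i,v)$ occupies exactly the stated interval of quantiles.

(d) The bid $b$ is optimal for a strong type of bidder $i$. By (2), $W_i(b')<W_i(b)$ for all $b'<b$. Hence some $j\ne i$ satisfies
$$F_j(b')<F_j(b)\qquad\text{for all }b'<b,\tag{3}$$
and $b$ lies in the support of $F_j$.

(e) All the $F_i$ are positive on $(m,\infty)$, by the definition of $m$. Suppose $F_i$ has an atom at $b>m$, and take $j$ as in (3). By (b), $F_j$ has no atom at $b$. So some strong type $(j,v)$ has optimal bids increasing strictly to $b$. Since $F_i$ is a factor of $W_j$,
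$$0<u_j(v)=(v-b)W_j(b-)<(v-b)W_j(b),$$
contradicting (2). This proves continuity.

Now suppose $F_i(m)=0$. Then the support of $F_i$ accumulates at $m$ from above. By (d) and finiteness, so does the support of some strong type $(j,v)$ with $j\ne i$. By (a), $m$ is optimal for that type and $W_j(m)>0$. This contradicts $F_i(m)=0$. ∎

**Lemma 2.** *The number $m$ is the largest maximizer of $g$ on $[0,v_*]$.*

*Proof.* Put $u=u_k(v_*)$. Since $F_j\ge G_j$ for all $j$, we have $m\le v_*$, and (2) gives $0\le g\le u$ on $[0,v_*]$. If $m=v_*$, then $u=0$ and the claim follows.

Suppose $m<v_*$, so that $u>0$. Then $F_k(m)>0=G_k(m)$. By Lemma 1(b), $F_j(m)=G_j(m)$ for all $j\ne k$. By Lemma 1(c), type $(k,v_*)$ bids $m$ with positive probability. Hence $g(m)=u$.

Let $m<b\le v_*$. By Lemma 1(a), there is $b'\in[m,b)$ such that every type with value at most $b$ bids at most $b'$. So (2) gives
$$u\ge(v_*-b')\prod_{j\ne k}G_j(b).$$
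Since $b'<b$ and $u>0$, it follows that $g(b)<u$. ∎

## 4. Uniqueness

Take two equilibria, and mark the objects of the second with tildes. By Lemma 2, they have the same $m$ and therefore the same strong types. On $[m,\infty)$ define
$$D_i=\log\frac{\tilde F_i}{F_i},\qquad E_i=\sum_{j\ne i}D_j=\log\frac{\tilde W_i}{W_i},\qquad R=\sum_{i<j}D_iD_j.$$
By Lemma 1(e), these functions are continuous and of bounded variation. They vanish for large $b$. We must show that every $D_i$ is zero.

If $D_i(m)>0$, then $\tilde F_i(m)>G_i(m)$. By Lemma 1(b), this happens for at most one $i$. Likewise, at most one $D_i(m)$ is negative. Therefore
$$R(m)\le0.\tag{4}$$

**Step 1: revealed preference.** Put $q_i=\min\{F_i(m),\tilde F_i(m)\}$, so that $q_i>0$ and $q_i\ge G_i(m)$. By Lemma 1(a) and (c), for almost every $q\in(q_i,1]$ the bids $\beta_i(q)$ and $\tilde\beta_i(q)$ are at least $m$. They are also optimal, in their respective equilibria, for the same strong type $(i,v)$, namely the one with $G_i(v-)<q\le G_i(v)$.

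At $b=\beta_i(q)$ we have $u_i(v)=(v-b)W_i(b)>0$ and $\tilde u_i(v)\ge(v-b)\tilde W_i(b)$. Dividing, and then exchanging the roles of the two equilibria, we get
$$E_i(\beta_i(q))\ \le\ \log\frac{\tilde u_i(v)}{u_i(v)}\ \le\ E_i(\tilde\beta_i(q)).\tag{5}$$

**Step 2: equality holds in (5).** Give $(q_i,1]$ the finite measure $dq/q$. Its image under $\beta_i$ lives on $[m,\infty)$ and gives $[m,b]$ the mass $\log F_i(b)-\log q_i$. The same holds with tildes. So the second image minus the first gives $[m,b]$ the mass $D_i(b)$. Hence
$$\int_{q_i}^1\Big[E_i(\tilde\beta_i(q))-E_i(\beta_i(q))\Big]\frac{dq}q=E_i(m)D_i(m)+\int_{(m,\infty)}E_i\,dD_i.$$

We have $\sum_iE_iD_i=2R$. The product rule for continuous functions of bounded variation gives $\sum_iE_i\,dD_i=dR$. Summing over $i$ and using (4),
$$\sum_i\int_{q_i}^1\Big[E_i(\tilde\beta_i(q))-E_i(\beta_i(q))\Big]\frac{dq}q=2R(m)+\big(0-R(m)\big)=R(m)\le0.$$
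By (5), the integrands are nonnegative. So both inequalities in (5) are equalities for almost every $q\in(q_i,1]$.

**Step 3: each $D_i$ takes only countably many values.** Let $S_i$ be the set of $b>m$ that lie in the support of $F_i$ or of $\tilde F_i$.

*On $S_i$, the function $E_i$ takes finitely many values.* Let $C_i$ be the finite set of numbers $\log(\tilde u_i(v)/u_i(v))$ with $(i,v)$ strong. For $q$ uniform on $(0,1]$, the bid $\beta_i(q)$ has distribution $F_i$, and it exceeds $m$ only if $q>q_i$. So by Step 2, the open set $\{b>m:E_i(b)\notin C_i\}$ is null for $F_i$. Likewise it is null for $\tilde F_i$, and so it is disjoint from $S_i$.

*On $(m,\infty)\setminus S_i$, the function $D_i$ takes countably many values.* This set is a countable union of open intervals, and $F_i$ and $\tilde F_i$ are constant on each of them.

Let $A\subset\mathbb R$ be the vector space over $\mathbb Q$ spanned by all these values, for all $i$. It is countable. Fix $b>m$ and put $L=\sum_iD_i(b)$. Since $D_i(b)=L-E_i(b)$,
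$$D_i(b)\in L+A\ \text{ if }b\in S_i,\qquad D_i(b)\in A\ \text{ if }b\notin S_i.\tag{6}$$
Summing over $i$ gives $(1-s)L\in A$, where $s$ is the number of sets $S_i$ that contain $b$. By Lemma 1(d), $s\ne1$. Thus $L\in A$, and (6) gives $D_i(b)\in A$ for every $i$.

**Conclusion.** A continuous function on an interval that takes countably many values is constant. Since $D_i$ vanishes for large $b$, it vanishes identically. So $F_i=\tilde F_i$ on $[m,\infty)$. By Lemma 1(a) and (c), each strong type has the same bid distribution in both equilibria. This completes the proof of the Theorem. ∎

## 5. Vickrey prices in ties

In [6] and [10], ties are resolved by a Vickrey auction among the highest bidders. One may read this as also charging the winner of a tie the second-highest value among the tied bidders. The Theorem holds under that reading too.

That price lies between the winner's bid and his value. So (1) still holds, and attaining its upper bound with $b<v$ still requires winning almost surely whenever no rival bids more. Sections 3 and 4 use nothing else about ties, so uniqueness is unchanged.

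For existence, take the equilibrium of Section 2. By Lemma 1(b) and independence, a tie for the highest bid $b$ almost surely involves at most one strong type. Every tied type that is not strong has $v\le m\le b\le v$, so the Vickrey price is $b$. Equilibrium payoffs are therefore unchanged, and no deviation becomes more profitable.
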